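\documentclass[aip,amsmath,amssymb,reprint,onecolumn]{revtex4-2}
\begin{document}

\title{Wave action sets the lag between upper and lower sideband seeding of hydrodynamic modulation instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modulation instability (MI) of a deep-water Stokes wave of frequency $\omega$ can be started by one sideband at $\omega(1\pm\delta)$. Simulations show that the focusing cycles which follow are shifted in time and occur later for the upper seed than for the lower one. This lag has been conjectured to result from the wave-induced mean flow. In this work, we derive laws for the shift and the lag, with error bounds, from the untruncated spatial Dysthe equation. We prove that a small upper or lower seed generates one and the same wave train. For equal surface amplitudes, the upper train is late by $\sigma_x^{-1}\ln[(1+\delta)/(1-\delta)]$, where $\sigma_x$ is the growth rate, because its seed carries less wave action flux. For arbitrary self-steepening and a mean-flow coefficient that is small compared with the seed, we also prove any prescribed number of Fermi-Pasta-Ulam-Tsingou cycles and give their positions and times in closed form. The lag at the $n$th focusing is then $2n-1$ times the first. Within this model, the conjecture fails: the mean flow alone produces no lag, and the lag law survives when the mean flow is removed.
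\end{abstract}

\maketitle

\begin{quotation}
A regular wave train in a flume breaks up into steep groups if one weak wave of a neighboring frequency is added to it. The groups form farther downstream when the added frequency is above the carrier than when it is below. We show that the instability amplifies both seeds equally, provided that they are measured by their flux of wave action. At the same height, the higher frequency carries the smaller flux and needs a longer distance to grow. This yields a simple formula for the delay, and a setting of the wave maker that should cancel it.
\end{quotation}

\section{Introduction}

Deep-water Stokes waves amplify sidebands through the modulation instability (MI) \cite{BF}. In the nonlinear Schr\"odinger equation (NLSE), the growth saturates in an Akhmediev breather (AB) and repeats in a Fermi-Pasta-Ulam-Tsingou (FPUT) recurrence \cite{AK,TW,Kimmoun}. Following work in optics \cite{Tai}, He, Wang, Kibler, and Chabchoub \cite{He} demonstrated in a flume that a single sideband suffices to start the process. Their fully nonlinear simulations showed shifted cycles and a retardation of the upper-seeded train relative to the lower-seeded one. They gave no formula for either effect and conjectured that the retardation is due to the mean flow.

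The closest theory is that of Grinevich and Santini \cite{GS1,GS2}, who obtained the positions and times of the recurrent ABs of the NLSE for generic small seeds. It has been extended perturbatively to loss, gain, and lattice models \cite{CGS,CS}. However, the NLSE is mirror symmetric and cannot tell the two seeds apart. For the Dysthe equation \cite{Dysthe}, whose integrability is obstructed by six-wave resonances \cite{SY}, Armaroli \emph{et al.} \cite{ABK} analyzed a three-wave truncation and traced the spectral asymmetry to the derivative nonlinearities. A three-wave analysis also exists for the spatial Zakharov equation \cite{HCS}. Recently, Andrade \cite{Andrade} identified the Dysthe breather with the unstable manifold of the Stokes wave, and showed its uniqueness for Fourier truncations.

Here, we treat the two-wave problem for the Dysthe equation with all of its harmonics. We first prove that either seed triggers the same MI, and determine the lag without assuming that the higher-order terms are small. We then establish the recurrence law for self-steepening of any strength and a weak mean flow. Finally, we compare the two seeds cycle by cycle and examine the conjecture of Ref.~\onlinecite{He}.

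\section{Formalism}

Consider a carrier of amplitude $a$, frequency $\omega$, wavenumber $k$, steepness $\varepsilon=ka$, and group velocity $c_g$. The envelope $\psi$ of the velocity potential, scaled to units of elevation, obeys the spatial Dysthe equation \cite{LoMei,KS,ABK}
\begin{equation}
i\Big(\psi_x+\frac{\psi_t}{c_g}\Big)-\frac{k}{\omega^2}\psi_{tt}-k^3|\psi|^2\psi
-\frac{8ik^3}{\omega}|\psi|^2\psi_t+\frac{2k^3}{\omega}\psi\,|\partial_t||\psi|^2=0 ,
\end{equation}
where $|\partial_t|$ multiplies a Fourier mode by the modulus of its frequency. The last two terms describe self-steepening and the mean flow. To this order, the envelope of the surface elevation is $\psi+i\psi_t/\omega$. We set $\alpha=8\sqrt2\,\varepsilon$, $\beta=2\sqrt2\,\varepsilon$, and
\[
\xi=\tfrac12\varepsilon^2kx,\qquad \tau=\frac{\varepsilon\omega}{\sqrt2}\Big(t-\frac{x}{c_g}\Big)+\alpha\xi,\qquad \bar\psi=ae^{2i\xi}u .
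\]
This gives
\begin{equation}
iu_\xi+u_{\tau\tau}+(|u|^2-1)(2u-i\alpha u_\tau)-\beta u\,|\partial_\tau||u|^2=0 .
\label{D}
\end{equation}
We treat $\alpha$ and $\beta$ as independent, so that each effect can be switched off. A sideband of surface amplitude $\tilde a$ at the frequency $\omega(1\pm\delta)$ corresponds to
\begin{equation}
u(0,\tau)=1+be^{\pm i\nu\tau},\qquad \nu=\frac{\sqrt2\,\delta}{\varepsilon},\qquad b=b_\pm=\frac{\tilde a}{a(1\pm\delta)} .
\label{data}
\end{equation}
The action flux of a linear deep-water wave is proportional to the square of its amplitude over its frequency. Thus, $b^2$ is the action flux of the seed relative to that of the carrier.

All functions have the period $2\pi/\nu$ in $\tau$. We write $\langle z,z'\rangle$ for the average of $\mathrm{Re}(\bar zz')$, and $\|\cdot\|_s$ for the associated Sobolev norm of $H^s$. Equation (\ref{D}) reads $iu_\xi=\nabla\mathcal H(u)$, where $\mathcal H$ is the average of
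\[
\tfrac12|u_\tau|^2-\tfrac12(|u|^2-1)^2-\tfrac{\alpha}{4}(|u|^2-2)\,\mathrm{Im}(\bar uu_\tau)+\tfrac{\beta}{4}|u|^2|\partial_\tau||u|^2 .
\]
It conserves $\mathcal H$, the momentum $\mathcal M=\langle u,-iu_\tau\rangle$, and $\|u\|_0^2=1+b^2$.

A small zero-mean perturbation $w$ of $u=1$ obeys
\begin{equation}
iw_\xi=A_0w,\qquad A_0w=-w_{\tau\tau}-(2-\beta|\partial_\tau|)(w+\bar w).
\end{equation}
We assume that only the first harmonic is unstable, that is,
\begin{equation}
\beta\ge0,\qquad \nu^2+2\beta\nu<4<4\nu^2+4\beta\nu .
\label{band}
\end{equation}
The parameters of Ref.~\onlinecite{He} satisfy this condition. Define $\phi\in(0,\pi/2)$, $\chi$, and $\sigma$ by
\[
\cos^2\phi=\frac{\nu^2}{4-2\beta\nu},\qquad \chi=\frac\pi2-\phi,\qquad \sigma=\nu\sqrt{4-2\beta\nu-\nu^2}.
\]
Every zero-mean function splits uniquely as
\begin{equation}
w=2e^{i\phi}\,\mathrm{Re}(pe^{i\nu\tau})+2e^{-i\phi}\,\mathrm{Re}(qe^{i\nu\tau})+w_\perp ,
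\end{equation}
where $w_\perp$ contains the second and higher harmonics. The linear flow multiplies $p$ by $e^{\sigma\xi}$ and $q$ by $e^{-\sigma\xi}$. By (\ref{band}), $\langle A_0w_\perp,w_\perp\rangle$ is comparable to $\|w_\perp\|_1^2$. The seed (\ref{data}) has the coordinates
\begin{equation}
p_0=\bar q_0=\frac{b\,e^{\mp i\chi}}{2\sin2\phi}.
\label{p0}
\end{equation}

Note that $|p_0|/b$ is the same for both seeds. This is a form of the Manley-Rowe relation \cite{MR}, and it holds in any Hamiltonian model in which the canonical sideband amplitudes $(w_+,\bar w_-)$ form an unstable linear pair. Indeed, $|w_+|^2-|w_-|^2$ is conserved, so that a decaying mode $(e_1,e_2)$ has $|e_1|=|e_2|$. The growing coordinate is proportional to $e_2w_+-e_1\bar w_-$ and therefore weighs both sidebands equally.

For $\beta=0$, we have $\nu=2\cos\phi$ and $\sigma=2\sin2\phi$. Equation (\ref{D}) is then of Chen-Lee-Liu type \cite{CLL}, and its breathers are known \cite{Chan,Zhang}. We need the analog of the AB in the following parametrization. Let $\mu=\alpha/2$, and define $Z$ and the real numbers $\vartheta$ and $\zeta$, with $|\vartheta|<\pi/2$, by
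\begin{equation}
Z=1-\mu^2+2i\mu\sin\phi,\qquad |Z|e^{2i\vartheta}=1-\mu^2e^{2i\phi},\qquad |Z|e^{\pm2\zeta}=1+\mu^2\mp\mu\nu .
\label{Z}
\end{equation}
The breather is
\begin{equation}
U(\xi,\tau)=\frac gf=\frac{\cosh(\sigma\xi-i\vartheta+2i\phi)+\sin\phi\,\cos(\nu\tau-i\zeta)}{\cosh(\sigma\xi+i\vartheta)-\sin\phi\,\cos(\nu\tau+i\zeta)} .
\label{U}
\end{equation}

\section{Analytical preliminaries}

We first verify (\ref{U}). Put $f_1=\cosh(\sigma\xi+i\vartheta+2i\phi)+\sin\phi\cos(\nu\tau+i\zeta)$. In terms of Hirota derivatives, we claim that
\begin{equation}
(iD_\xi+D_\tau^2+i\alpha D_\tau)\,g\cdot f=0,\qquad (1-i\mu D_\tau)\,g\cdot f=\bar ff_1,\qquad f^2+ff_{\tau\tau}-f_\tau^2=\bar gf_1 .
\end{equation}
The third identity follows on expansion from $\nu=2\cos\phi$. In the first two, the coefficients of the four products $e^{\pm\sigma\xi}e^{\pm i\nu\tau}$ agree if
\begin{equation}
e^{2i\vartheta\pm2\zeta}=\frac{1\mp\mu e^{i\phi}}{1\pm\mu e^{-i\phi}} .
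\label{match}
\end{equation}
Their remaining terms agree if, respectively,
\[
\sigma\sin(2\phi-2\vartheta)=2\nu\sin^2\!\phi\,(\nu\cosh2\zeta+\mu\sinh2\zeta),\qquad
\sin2\phi\sin2\vartheta=\mu\nu\sin^2\!\phi\,\sinh2\zeta .
\]
All these relations follow from (\ref{Z}). The first identity gives $iU_\xi+U_{\tau\tau}+i\alpha U_\tau=-2U(\ln f)_{\tau\tau}$. The other two give $\bar U(2U-i\alpha U_\tau)=2+2(\ln f)_{\tau\tau}$. Hence, $U$ solves (\ref{D}) with $\beta=0$. It is regular for every $\alpha$, because $|f|\ge\cos\vartheta-\sin\phi\cosh\zeta$ and
\[
\cos^2\vartheta-\sin^2\!\phi\cosh^2\zeta=\cos^2\!\phi\,\frac{|Z|+1-\mu^2}{2|Z|}>0 .
\]

Near a Stokes wave, we write $u=e^{i\theta}(r+w)$, with $w$ of zero mean and $r=(1+b^2-\|w\|_0^2)^{1/2}$. The mean of the equation gives $r\theta_\xi=-\langle\nabla\mathcal H(r+w),1\rangle$, and the rest becomes
\begin{equation}
iw_\xi=\nabla h(w)=-w_{\tau\tau}+N(w),\qquad h(w)=\mathcal H(r+w)-\mathcal H\big(\sqrt{1+b^2}\big).
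\label{red}
\end{equation}
Here, $N(0)=0$, and $N$ is smooth in $(w,\alpha,\beta,b^2)$ as a map from a neighborhood of zero in $H^{s+1}$ to $H^s$, for each integer $s\ge0$.

The breather has $\|U\|_0=1$. Expanding (\ref{U}) for $\xi\to-\infty$ and $\xi\to+\infty$ shows that its reduced variable $w$ equals $V_u(\Gamma e^{\sigma\xi})$ and $V_s(\bar\Gamma e^{-\sigma\xi})$, respectively, where
\begin{gather}
V_u(P)=2e^{i\phi}\mathrm{Re}(Pe^{i\nu\tau})+O(|P|^2),\qquad V_s(Q)=2e^{-i\phi}\mathrm{Re}(Qe^{i\nu\tau})+O(|Q|^2),\nonumber\\
\Gamma=2\sin\phi\,\cos(\phi-\vartheta-i\zeta)=\frac{\sin2\phi}{\sqrt Z}.
\label{Gamma}
\end{gather}
The last equality uses (\ref{match}). Translations in $\tau$ rotate $P$ and $Q$, which defines $V_u$ and $V_s$ for all small complex arguments. Both are smooth in their argument and in $\alpha$, with values in every $H^s$. This is because $e^{\sigma\xi}f$ and $e^{\sigma\xi}g$ are polynomials in $P$ and $\bar P$, and likewise for the other tail.

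The nonlinearity in (\ref{red}) loses a derivative. We avoid this loss by using the Hessian of the Hamiltonian as an energy. Let $z$ solve $iz_\xi=Az+F$ with $A(\xi)$ symmetric. Then
\begin{equation}
\frac{d}{d\xi}\langle Az,z\rangle=\langle A_\xi z,z\rangle-2\langle Az,iF\rangle .
\label{energy}
\end{equation}
Suppose that $z$ has zero mean and that $A=A_0+B$, with $\|Bz\|_0\le\gamma\|z\|_1$ and $|\langle B_\xi z,z\rangle|\le\gamma\|z\|_1^2$. If $\sup\gamma+\int_0^\ell\gamma\,d\xi$ is below a small constant $\gamma_0$, then on $[0,\ell]$
\begin{align}
\|z(\xi)\|_1&\le Ce^{\sigma\xi}\Big(\|z(0)\|_1+\int_0^\xi e^{-\sigma\xi'}\|F\|_1\,d\xi'\Big),\label{fw}\\
\sup\|z\|_1&\le C\Big(|q(0)|+\|z_\perp(0)\|_1+|p(\ell)|+\int_0^\ell\|F\|_1\,d\xi\Big),\label{tp}
\end{align}
where $p,q$ are the coordinates of $z$ and $C$ is independent of $\ell$. Prescribing $p$ at the far end is Shilnikov's device for passages near a saddle \cite{Sh}.

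To prove (\ref{tp}), let $Y=\sup\|z\|_1$. Both $p_\xi-\sigma p$ and $q_\xi+\sigma q$ are $O(\gamma\|z\|_1+\|F\|_1)$. Integrating the first backward and the second forward gives
\[
|p|+|q|\le|p(\ell)|+|q(0)|+C\gamma_0Y+C\textstyle\int\|F\|_1 .
\]
Next, subtract the first-harmonic part of $\langle A_0z,z\rangle$ from $\langle Az,z\rangle$. By (\ref{energy}), what remains, $\langle A_0z_\perp,z_\perp\rangle+\langle Bz,z\rangle$, has the derivative $O(\gamma\|z\|_1^2+\|F\|_1\|z\|_1)$. Hence,
\[
\|z_\perp\|_1^2\le C\big(\|z_\perp(0)\|_1^2+\gamma_0Y^2+Y\textstyle\int\|F\|_1\big).
\]
Absorbing the terms with $\gamma_0$ yields (\ref{tp}). The same steps yield (\ref{fw}) if we take $Y=\sup e^{-\sigma\xi}\|z\|_1$ and integrate $p$ forward.

We apply these bounds with $A=h''(w)$, or with an average of such Hessians. The third derivative of $h$ is symmetric, so that
\[
|\langle B_\xi z,z\rangle|=|\langle N''(w)[z,z],w_\xi\rangle|\le C\|w\|_2\|z\|_1^2 .
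\]
We may thus take $\gamma=C(\|w\|_2+b^2)$. If $A_0$, $p$, and $q$ are defined with $\beta=0$, we add $C|\beta|$ to $\gamma$.

Now let $v$ be an approximate solution with the residual $R=iv_\xi-\nabla h(v)$, and let $d=w-v$. A dot will denote a derivative with respect to $\alpha$ or $\ln b$. The functions $d_{\tau\tau}$ and $\dot d$ solve $iz_\xi=h''(w)z+F$ with, respectively,
\begin{align}
F&=[N'(w)-N'(v)]v_{\tau\tau}+N''(w)[w_\tau,w_\tau]-N''(v)[v_\tau,v_\tau]-R_{\tau\tau},\label{F1}\\
F&=[N'(w)-N'(v)]\dot v+\dot N(w)-\dot N(v)-\dot R .\label{F2}
\end{align}
In (\ref{F1}), $\|F\|_1\le C(\|v\|_4+\|w\|_3)\|d\|_3+\|R\|_3$. The first term can be absorbed if $\|v\|_4+\|w\|_3$ has a small supremum and a small integral. In that case, \emph{(\ref{fw}) and (\ref{tp}) hold for $d$ in the norm of $H^3$, with $R$ in place of $F$}.

Away from the Stokes wave, we use $\mathcal H$ instead of $h$. As long as $\|u\|_3$ is bounded, $\langle\mathcal H''(u)z,z\rangle+C\|z\|_0^2$ is comparable to $\|z\|_1^2$, and (\ref{energy}) gives a Gronwall inequality for it. This applies to differences of solutions, to their derivatives, and uniformly to the Fourier truncations of (\ref{D}). The usual energy method therefore gives a unique smooth solution, which depends smoothly on the parameters and continues as long as $\|u\|_3$ is bounded. Over a fixed distance, the $H^1$ difference of two such bounded solutions grows at most by a constant factor.

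Finally, we write $O_1(\rho)$ for a quantity which is $O(\rho)$ together with its dotted derivatives. For a function, we measure the function in $H^3$ and its dotted derivatives in $H^1$. The residual of $U$ in (\ref{D}) is $O_1(|\beta|)$. The Gronwall inequality for $d=u-U$, $d_{\tau\tau}$, and $\dot d$ then shows the following:
\begin{equation}
\text{if $u=U+O_1(\rho)$ at one $\xi$, with $|\beta|\le\rho\ll1$, the same holds over any fixed distance.}
\label{follow}
\end{equation}
Since $\|d_\xi\|_1+\|d_\tau\|_1\le C\|d\|_3+\|R\|_1$, such bounds survive shifts of $\xi$ and $\tau$ whose dotted derivatives are bounded.

\section{Results and Validation}

In this section, we begin with the onset of the MI, continue with the recurrence, and then compare the two seeds. The first result allows arbitrary self-steepening and any mean flow compatible with (\ref{band}).

\medskip\noindent\textbf{Result 1.} \emph{Let $(\alpha,\beta,\nu)$ lie in a compact subset of the region (\ref{band}). There are $\kappa,C>0$ such that the following holds for all small $b$. Let $u$ and $\tilde u$ have the seeds $b$ and $\tilde b\le b$, each on either side of the carrier. Put $\Delta=\sigma^{-1}\ln(b/\tilde b)$ and $\ell=\sigma^{-1}\ln(\kappa/b)$. Then the modulation of $u$ reaches $|p|\ge\kappa/C$ at $\xi=\ell$, and there is a time shift $S$ such that}
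\begin{equation}
\min_\theta\|e^{i\theta}\tilde u(\xi+\Delta,\cdot+S)-u(\xi,\cdot)\|_1\le C\big(be^{-\sigma\xi}+b^2\ln^2b\big),\qquad0\le\xi\le\ell .
\label{R1}
\end{equation}
\emph{The difference remains $O(b^2\ln^2b)$ over any fixed further distance on which both trains obey a fixed $H^3$ bound.}

\medskip\noindent\emph{Proof.} For small $\kappa$, the $H^3$ form of (\ref{fw}) with $v=0$ and a continuity argument give $\|w\|_3\le Cbe^{\sigma\xi}$ on $[0,\ell]$. Apply (\ref{fw}) again, with $B=0$ and $\nabla h(w)-A_0w$ as the forcing. It shows that $w$ differs from the linear solution by $O(b^2e^{2\sigma\xi})$ in $H^1$. A product of two first harmonics contains no first harmonic. Therefore, $p_\xi-\sigma p=O(b^3e^{3\sigma\xi})$ and
\[
p=p_0e^{\sigma\xi}+O(b^3e^{3\sigma\xi}).
\]
This proves the first claim, and the same estimates hold for $\tilde u$ with $\tilde b$.

Let $\tilde w$ be the reduced variable of $\tilde u(\xi+\Delta,\cdot+S)$. By (\ref{p0}), we can choose $S$ so that $\tilde p_0e^{\sigma\Delta+i\nu S}=p_0$. At $\xi=0$, the difference $w-\tilde w$ then has $p=O(b^3)$, $q=O(b)$, and higher harmonics $O(b^2)$. Let $z_L=O(be^{-\sigma\xi})$ be the decaying linear mode with this value of $q$, and put $z=w-\tilde w-z_L$. Then
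\[
iz_\xi=(A_0+B)z+F,\qquad F=Bz_L+O(b^3e^{\sigma\xi}),\qquad\gamma=Cbe^{\sigma\xi}.
\]
Here, $A_0+B$ is the average of $h''$ between $\tilde w$ and $w$, and the last term of $F$ accounts for the different values of $\|u\|_0$ and $\|\tilde u\|_0$.

We have $\|F\|_1\le Cb^2$. The leading part of $Bz_L$ is again a product of two first harmonics, so the first harmonic of $F$ is only $O(b^3e^{\sigma\xi})$. Using (\ref{tp}) on $[0,\xi]$, we obtain for $z$ and its coordinate $p$
\[
\|z\|_1\le C(b^2\ell+|p|),\qquad |p_\xi-\sigma p|\le Cbe^{\sigma\xi}(b^2\ell+|p|).
\]
Gronwall's inequality gives $|p|\le Cb^3\ell^2e^{\sigma\xi}\le Cb^2\ell^2$, which proves (\ref{R1}). Since $be^{-\sigma\ell}=O(b^2)$, the last claim follows from the $H^1$ stability over fixed distances. \hfill$\square$

\medskip
Inserting $b=b_-$ and $\tilde b=b_+$ from (\ref{data}) gives the lag of the upper train at equal surface amplitudes,
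\begin{equation}
\Delta x=\frac1{\sigma_x}\ln\frac{1+\delta}{1-\delta},\qquad \sigma_x=k\delta\sqrt{2\varepsilon^2(1-2\delta)-\delta^2}.
\label{lag}
\end{equation}
The mean flow enters only through the factor $1-2\delta$ in the growth rate, which is common to both trains.

We next consider the long-term evolution. In Results 2 and 3, $\sigma$, $\phi$, $\chi$, $A_0$, $p$, and $q$ refer to $\beta=0$, and we put
\[
\rho=b^2|\ln b|+|\beta| .
\]
Positions must be defined precisely, because the lag can be smaller than the error of the breather approximation. We call $(X,T)$ the \emph{center} of a focusing stage if, for some phase $\theta$, the difference $e^{-i\theta}u(X,T+\cdot)-U(0,\cdot)$ is small and orthogonal to $U_\xi$, $U_\tau$, and $iU$ at $\xi=0$.

\medskip\noindent\textbf{Result 2.} \emph{Fix $1<\nu<2$, positive numbers $\alpha_0$ and $L$, and a number of cycles $n_0$. There are $c,C>0$ such that, for $|\alpha|\le\alpha_0$, $b\le c$, and $|\beta|\le cb$, the solution with the seed $be^{\pm i\nu\tau}$ passes through $n_0$ consecutive focusing stages, and stays near a Stokes wave between them. For $n\le n_0$,}
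\begin{gather}
\|e^{-i\theta_n}u(X_n+\xi,T_n+\cdot)-U(\xi,\cdot)\|_3\le C\rho,\qquad|\xi|\le L,\\
\sigma X_n+i\nu T_n=(2n-1)\Big[\ln\frac{\sigma^2}{2b\sqrt Z}\pm i\chi\Big]+E_n^\pm,
\label{R2}
\end{gather}
\emph{where $T_n$ is taken modulo the period and $|E_n^\pm|+|\partial_\alpha E_n^\pm|+|b\,\partial_bE_n^\pm|\le C\rho/b$.}

\medskip\noindent\emph{Proof.} As in the matched asymptotics of Ref.~\onlinecite{GS2}, we alternate breather stages with passages near the Stokes wave. The passages are controlled by (\ref{tp}) and by the conservation laws.

\emph{Step 1: the invariant.} On first harmonics, the quadratic parts of $h$ and $\mathcal M$ at $b=\beta=0$ are $-\sigma^2\,\mathrm{Re}(p\bar q)$ and $-2\nu\sigma\,\mathrm{Im}(p\bar q)$. Hence, the conserved quantity
\begin{equation}
I=-\frac h{\sigma^2}-\frac{i\mathcal M}{2\nu\sigma}=p\bar q+O\big(\|w_\perp\|_1^2+\|w\|_1^3+\rho\|w\|_1^2\big)
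\label{I}
\end{equation}
has, by (\ref{p0}), the value $p_0^2+O_1(b\rho)$. In particular, $|I|$ is comparable to $b^2$.

\emph{Step 2: a passage.} Fix a large $L_0$ and put $\kappa=e^{-\sigma L_0}$. The constant $c$ is chosen afterward. We place the entrance of a passage at $\xi=0$, and distinguish two cases.

(a) The passage starts at the wave maker. We put $Q=q_0$.

(b) It starts at the distance $L_0$ behind a focusing stage, translated so that $T_n=0$. We put $Q=\bar\Gamma\kappa$ and assume inductively that $w(0)=V_s(Q)+O_1(\rho)$.

In both cases, the coordinate $q$ and the higher harmonics of $w(0)-V_s(Q)$ are $O_1(\rho)$. The passage ends at the exit, where $|p|$ first equals $\kappa$. Let $\ell\le\ell_*=3|\ln b|/\sigma$ be any point up to the exit. Choose $P$ so that $V_u(Pe^{\sigma\ell})$ and $w(\ell)$ have the same coordinate $p$, and set
\[
v=V_s(Qe^{-\sigma\xi})+V_u(Pe^{\sigma\xi}),\qquad m(\xi)=|Q|e^{-\sigma\xi}+|P|e^{\sigma\xi}.
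\]
Then $|P|\le C\kappa e^{-\sigma\ell}$ and $\int_0^\ell m\,d\xi\le C\kappa$. Each tail solves (\ref{red}) for $b=\beta=0$, so that $\|R\|_3\le C(|PQ|+\rho m)$. For $d=w-v$, the data in (\ref{tp}) are $O(\rho+|P|^2)$ at the entrance and $O(|Q|^2e^{-2\sigma\ell})$ at $\ell$. Thus,
\begin{equation}
\sup_{[0,\ell]}\|d\|_3\le C'\rho+C\big(|P|^2+\ell|PQ|+|Q|^2e^{-2\sigma\ell}\big),
\label{pass}
\end{equation}
where only $C'$ depends on $\kappa$ and $n$. Multiplied by $1+\ell$, the right side is at most $C'\rho(1+\ell_*)+C\kappa^2$. The supremum and the integral of $\|v\|_4+\|w\|_3$ are therefore at most $C\kappa$. By continuity in $\ell$, this justifies the smallness needed for (\ref{tp}). From now on, constants may depend on $\kappa$.

\emph{Step 3: the exit.} In case (a), evaluating $p$ at $\xi=0$ gives $p_0=P+O(\rho)+O(|P|^2+\ell_*b|P|)$. The constant in the last term does not depend on $\kappa$, so this term can be absorbed. Hence,
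\begin{equation}
P=p_0+O(\rho).
\label{Pa}
\end{equation}
Since $|P|e^{\sigma\ell}$ is bounded, the exit occurs before $\ell_*$.

In case (b), put $e_\ell=e^{-\sigma\ell/2}$ and $D=\rho+(1+\ell)e_\ell^2$. At $\xi=\ell/2$, (\ref{pass}) gives $p=P/e_\ell+O(D)$, $q=Qe_\ell+O(D)$, and $w_\perp=O(D)$. By (\ref{I}),
\[
I=P\bar Q+O(e_\ell D+D^2).
\]
If $\ell$ could reach $\ell_*$, this would give $|I|\le C(b^3+\rho^2)$, which is impossible for small $c$. So the exit occurs earlier, and there $|PQ|$ is comparable to $e_\ell^2$. By (\ref{follow}), $w$ follows the decaying tail over any fixed distance, so that $(1+\ell)e_\ell\to0$ as $c\to0$. The last display then forces $e_\ell$ to be comparable to $b$. Consequently, $D=O(\rho)$ and
\begin{equation}
P\bar Q=p_0^2+O(b\rho).
\label{Pb}
\end{equation}
From here on, $\ell$ is the exit. In both cases, $|PQ|=O(b^2)$ and $\sup\|d\|_3=O(\rho)$.

\emph{Step 4: derivatives.} At the exit, $|p|_\xi\ge\sigma\kappa/2$, so that $\ell$ and $P$ are continuously differentiable in the parameters. Put $K=1+|\dot P/P|$. By translation invariance, $|P|e^{\sigma\ell}$ is a smooth function of $\alpha$ alone. Therefore,
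\[
|\dot\ell|\le CK,\qquad\|\dot v\|_2\le CKm,\qquad\|\dot R\|_1\le CK(b^2+\rho m).
\]
Since $A_0$ does not contain $\alpha$, we also have $\|\dot N(w)-\dot N(v)\|_1\le C(m+\rho)\rho$. The forcing (\ref{F2}) thus has the integral $O(K\rho)$, and the entrance data of $\dot d$ are $O(K\rho)$. At the exit, we differentiate the identity $p[d(\ell)]=-p[V_s(Qe^{-\sigma\ell})]$ and use $\|d_\xi\|_1=O(\rho)$, which gives $p[\dot d(\ell)]=O(K\rho)$. By (\ref{tp}), $\sup\|\dot d\|_1=O(K\rho)$.

In case (a), differentiating the coordinate $p$ of $w=v+d$ at $\xi=0$ shows that the error in (\ref{Pa}) has the derivative $O(K\rho)$. In case (b), we differentiate (\ref{I}) at fixed $\xi=\ell/2$, where $\dot w=O(Kb)$ and $\dot w_\perp=O(K\rho)$. The error in (\ref{Pb}) then has the derivative $O(Kb\rho)$. Either relation gives $K\le C+CK\rho/b$, and so $K\le C$. Thus, (\ref{Pa}), (\ref{Pb}), and the bound on $d$ all hold with $O_1$.

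\emph{Step 5: the next focusing.} Define $X$ and $T$ by $P=\Gamma e^{-\sigma X-i\nu T}$. At the exit, $V_s(Qe^{-\sigma\ell})=O_1(b^2)$. Hence, up to a phase, $u(\ell,T+\cdot)=U(\ell-X,\cdot)+O_1(\rho)$, with $\ell-X$ bounded. Property (\ref{follow}) carries this estimate through the focusing stage.

The functions $U_\xi$, $U_\tau$, and $iU$ are linearly independent at $\xi=0$. Indeed, they solve the linearized equation and are independent in the tails. By the implicit function theorem, a correction $O_1(\rho)$ of $X$, $T$, and the phase gives the center. This establishes the hypothesis of case (b) for the next passage. Relations (\ref{Pa}) and (\ref{Pb}) now read
\[
e^{\sigma X_1+i\nu T_1}=\frac\Gamma{p_0}\big[1+O_1(\rho/b)\big],\qquad
e^{\sigma(X_{n+1}-X_n)+i\nu(T_{n+1}-T_n)}=\frac{\Gamma^2}{p_0^2}\big[1+O_1(\rho/b)\big].
\]
By (\ref{p0}) and (\ref{Gamma}), $\Gamma/p_0=\sigma^2e^{\pm i\chi}/(2b\sqrt Z)$. Induction over $n\le n_0$ proves (\ref{R2}). \hfill$\square$

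\medskip
The imaginary part of (\ref{R2}) gives the shift per cycle in the frame of $\tau$,
\begin{equation}
\nu(T_{n+1}-T_n)=\pm2\arcsin\frac\nu2-\arg\Big(1-\frac{\alpha^2}4+i\alpha\sin\phi\Big)+O(\rho/b).
\label{shift}
\end{equation}
To leading order, it does not depend on the size of the seed. The first term changes sign with the seeded side, whereas the second, due to self-steepening, does not.

The bounds on the derivatives of $E_n^\pm$ allow us to compare the two seeds, even when the error of each position exceeds the lag.

\medskip\noindent\textbf{Result 3.} \emph{Let the seeds have equal surface amplitudes as in (\ref{data}), with $\delta\le1/2$ and $\alpha=8\sqrt2\,\varepsilon$, and let both satisfy the assumptions of Result 2. Then, with $b=\tilde a/a$,}
\begin{equation}
X_n^+-X_n^-=\frac{2n-1}{\sigma}\,\ln\frac{1+\delta}{1-\delta}\,\Big[1+O\Big(b|\ln b|+\frac{|\beta|}b\Big)\Big],\qquad n\le n_0 .
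\label{R3}
\end{equation}

\noindent\emph{Proof.} The reflection $\tau\to-\tau$ exchanges the two seeds and reverses the sign of $\alpha$, both in (\ref{D}) and in (\ref{U}). It leaves the mean-flow term unchanged, and it maps centers to centers. Hence, $X_n^-(b,\alpha,\beta)=X_n^+(b,-\alpha,\beta)$ exactly. Since $|Z|$ is even in $\alpha$, (\ref{R2}) gives
\[
\sigma(X_n^+-X_n^-)=(2n-1)\ln\frac{b_-}{b_+}+\mathrm{Re}\big[E_n^+(b_+,\alpha,\beta)-E_n^+(b_-,-\alpha,\beta)\big].
\]
By the mean value theorem, the last term is $O\big((\delta+\alpha)\rho/b\big)$. Finally, $\alpha=16\delta/\nu$. \hfill$\square$

\medskip
The recurrence length of the upper train thus exceeds that of the lower train by twice the first lag. The reason is that, between two focusings, the modulation must decay to the level of the seed and then grow again. For the physical value of $\beta$, the relative error in (\ref{R3}) is small when $\varepsilon\ll\tilde a/a\ll1$.

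We can now examine the mean-flow conjecture. If the mean flow is the only correction added to the NLSE, then $\alpha=0$ and $b_+=b_-$. The reflection used above shows that the two trains are then exact mirror images, for every $\beta$ and every seed size. The mean flow alone therefore causes no lag. Conversely, if only the mean flow is removed, then (\ref{R3}) holds with the relative error $O(b|\ln b|)$, without any smallness of $\alpha$. The lag originates in the factor $1/(1\pm\delta)$ in (\ref{data}), that is, in the unequal action fluxes of the seeds.

The formulas agree with the known limits. For $\alpha=\beta=0$, we have $Z=1$, and (\ref{R2}) reduces to the NLSE formulas of Refs.~\onlinecite{GS1,GS2}, evaluated for one sideband. Both seeds then have the same recurrence length, in line with the NLSE simulations of Ref.~\onlinecite{He}. Beyond the NLSE, (\ref{lag}) and (\ref{R3}) retard both the first focusing and the recurrence of the upper train, which is the trend reported there for the fully nonlinear simulations.

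For the flume values $k=9.08$ m$^{-1}$ and $\varepsilon=\delta=0.1$, Eq.~(\ref{lag}) gives $\sigma_x=0.070$ m$^{-1}$ and $\Delta x=2.9$ m. Without the mean flow, these become $0.091$ m$^{-1}$ and $2.2$ m, and (\ref{shift}) changes the NLSE shifts of $\pm90^\circ$ into about $+40^\circ$ and $-140^\circ$. These numbers are leading-order predictions, since we have not evaluated the constants in the error bounds.

\section{Conclusion}

We have proved, for the spatial Dysthe equation with one unstable harmonic, that an upper and a lower sideband trigger the same MI, up to a lag fixed by their wave action fluxes. When the mean-flow coefficient is small compared with the seed, the train passes through any prescribed number of shifted FPUT cycles, whose centers are given by (\ref{R2}). The lags of successive focusings are then in the ratio $1:3:5:\cdots$. The mean flow lengthens the first lag by lowering the growth rate, but it is not the cause of the lag.

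These results concern the envelope equation, and we have not proved them for the Euler equations. Moreover, Results 2 and 3 do not cover $\tilde a/a\lesssim\varepsilon$ at the physical value of $\beta$, which includes the later cycles simulated in Ref.~\onlinecite{He}. In that range, the mean flow may leave enough energy in the stable harmonics to alter the recurrence. Result 1 is free of this restriction and suggests a direct experimental test: with the seed amplitudes $\tilde a(1+\delta)$ above and $\tilde a(1-\delta)$ below the carrier, both trains should first focus at the same place, to leading order.

\section*{References}
\begin{thebibliography}{99}
\bibitem{BF} T. B. Benjamin and J. E. Feir, J. Fluid Mech. \textbf{27}, 417 (1967).
\bibitem{AK} N. N. Akhmediev and V. I. Korneev, Theor. Math. Phys. \textbf{69}, 1089 (1986).
\bibitem{TW} S. Trillo and S. Wabnitz, Opt. Lett. \textbf{16}, 986 (1991).
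\bibitem{Kimmoun} O. Kimmoun \emph{et al.}, Sci. Rep. \textbf{6}, 28516 (2016).
\bibitem{Tai} K. Tai, A. Tomita, J. Jewell, and A. Hasegawa, Appl. Phys. Lett. \textbf{49}, 236 (1986).
\bibitem{He} Y. He, J. Wang, B. Kibler, and A. Chabchoub, arXiv:2405.19365; Chaos \textbf{34}, 103108 (2024).
\bibitem{GS1} P. G. Grinevich and P. M. Santini, Nonlinearity \textbf{31}, 5258 (2018).
\bibitem{GS2} P. G. Grinevich and P. M. Santini, Phys. Lett. A \textbf{382}, 973 (2018).
\bibitem{CGS} F. Coppini, P. G. Grinevich, and P. M. Santini, Phys. Rev. E \textbf{101}, 032204 (2020).
\bibitem{CS} F. Coppini and P. M. Santini, J. Phys. A \textbf{57}, 075701 (2024).
\bibitem{Dysthe} K. B. Dysthe, Proc. R. Soc. A \textbf{369}, 105 (1979).
\bibitem{SY} A. J. Sutherland and S. C. Yim, arXiv:2609.23175 (2026).
\bibitem{ABK} A. Armaroli, M. Brunetti, and J. Kasparian, Phys. Rev. E \textbf{96}, 012222 (2017).
\bibitem{HCS} C. Heffernan, A. Chabchoub, and R. Stuhlmeier, arXiv:2403.06558 (2024).
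\bibitem{Andrade} D. Andrade, arXiv:2611.19707 (2026).
\bibitem{LoMei} E. Lo and C. C. Mei, J. Fluid Mech. \textbf{150}, 395 (1985).
\bibitem{KS} E. Kit and L. Shemer, J. Fluid Mech. \textbf{450}, 201 (2002).
\bibitem{MR} J. M. Manley and H. E. Rowe, Proc. IRE \textbf{44}, 904 (1956).
\bibitem{CLL} H. H. Chen, Y. C. Lee, and C. S. Liu, Phys. Scr. \textbf{20}, 490 (1979).
\bibitem{Chan} H. N. Chan, K. W. Chow, D. J. Kedziora, R. H. J. Grimshaw, and E. Ding, Phys. Rev. E \textbf{89}, 032914 (2014).
\bibitem{Zhang} Y. Zhang, L. Guo, A. Chabchoub, and J. He, arXiv:1409.7923 (2014).
\bibitem{Sh} L. P. Shilnikov, Math. USSR-Sb. \textbf{3}, 353 (1967).
\end{thebibliography}

\end{document}
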